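# A short proof of existence and tightness for the half-space KPZ line ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Serio embedded the half-space KPZ equation in a unique Gibbsian line ensemble, proved that this ensemble is tight under 1:2:3 scaling in the critical and supercritical regimes, and described its subsequential limits. We give a short proof of these results. It rests on the Cameron–Martin formula for moving the top $k$ curves together. This formula shows that the sum of the top $k$ curves is concave up to a Hölder error, and that it can bend only where curves $k$ and $k+1$ are close. A single tightness criterion follows, and it serves both for the construction and for the long-time limit. The same formula gives uniqueness. No monotone couplings, stopping domains or normalizing-constant estimates are needed.

## 1. Introduction

We consider the half-space Kardar–Parisi–Zhang (HSKPZ) equation
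$$\partial_t\mathcal H^\alpha=\tfrac12\partial_{xx}\mathcal H^\alpha+\tfrac12(\partial_x\mathcal H^\alpha)^2+\xi,\qquad x\le0,\qquad \partial_x\mathcal H^\alpha|_{x=0}=-\alpha,$$
driven by space-time white noise $\xi$. Its narrow wedge Cole–Hopf solution is $\mathcal H^\alpha=\log\mathcal Z_\alpha$, where
$$\partial_t\mathcal Z_\alpha=\tfrac12\partial_{xx}\mathcal Z_\alpha+\mathcal Z_\alpha\xi,\qquad \partial_x\mathcal Z_\alpha(0,t)=-(\alpha-\tfrac12)\mathcal Z_\alpha(0,t),\qquad \mathcal Z_\alpha(\cdot,0)=\delta_0 .$$
See [Par19] for existence, uniqueness and positivity.

One may think of $\mathcal H^\alpha$ as the free energy of a polymer near a wall. The wall captures the polymer when $\alpha<0$. The KPZ exponents govern the *supercritical* regime, where $\alpha>0$ is fixed, and the *critical* regime, where $\alpha=\mu t^{-1/3}$. We treat these two regimes together by setting, for $\kappa\ge1$,
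$$\mathcal P_\kappa=\{(t,\alpha):\ t\ge1,\ -\kappa t^{-1/3}\le\alpha\le\kappa\}.$$

**Theorem 1.1** (Part of Theorem 1.4). *For each $\kappa$, the processes*
$$\mathfrak H_1^{t,\alpha}(x)=t^{-1/3}\big(\mathcal H^\alpha(xt^{2/3},t)+t/24\big),\qquad (t,\alpha)\in\mathcal P_\kappa,$$
*form a tight family in $\mathcal C(\mathbb R_{\le0})$.*

In the two regimes above, this theorem and the three that follow are due to Das and Serio [DS25, Theorems 1.1, 1.2, 1.4, 1.5]. Our contribution is the proof, which uses no result of that paper. We do not revisit its results on the bulk limit or on convergence of the discrete line ensemble.

### 1.1. Main results

#### 1.1.1. Fixed time results

Given $\lambda\ge1$ and continuous curves $X_1,X_2,\dots$ on $\mathbb R_{\le0}$, define the *contact measures*
$$\nu_k(dx)=\lambda^2e^{\lambda(X_{k+1}(x)-X_k(x))}\,dx .$$

**Definition 1.2.** Let $a\in\mathbb R$ and $m\in\mathbb N\cup\{\infty\}$. Random continuous curves $(X_i)_{i\le m}$ form a *$(\lambda,a)$-ensemble* if the following holds for all $k<m$ and $A<0$. Given $X_1(A),\dots,X_k(A)$ and $X_{k+1}$, the top $k$ curves on $[A,0]$ are independent Brownian motions started from these values, with drifts $(-1)^ia$, reweighted by a density proportional to $\exp(-\sum_{i\le k}\nu_i([A,0]))$.

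**Theorem 1.3** (HSKPZ line ensemble). *For all $t\ge1$ and $\alpha\in\mathbb R$ there is a $(1,\alpha)$-ensemble $(\mathcal H_i^\alpha(\cdot,t))_{i\in\mathbb N}$ whose top curve has the law of $\mathcal H^\alpha(\cdot,t)$. It is unique in law.*

#### 1.1.2. Scaling limit results near the boundary

By Brownian scaling, the curves
$$\mathfrak H_i^{t,\alpha}(x)=t^{-1/3}\big(\mathcal H_i^\alpha(xt^{2/3},t)+t/24\big)\tag{1.1}$$
form a $(\lambda,\alpha\lambda)$-ensemble with $\lambda=t^{1/3}$.

**Theorem 1.4.** *For each $\kappa$, the family $\{\mathfrak H^{t,\alpha}:(t,\alpha)\in\mathcal P_\kappa\}$ is tight in $\mathcal C(\mathbb N\times\mathbb R_{\le0})$.*

To describe the limits, define a *pinned pair* on $[A,0]$, started from $x_1>x_2$, to be $(U+V/2,\,U-V/2)$. Here $U$ is a Brownian motion of variance $1/2$ started from $(x_1+x_2)/2$. The process $V$ is an independent Brownian bridge of variance $2$ from $x_1-x_2$ to $0$, conditioned to stay positive (a three-dimensional Bessel bridge).

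**Theorem 1.5** (Subsequential limits). *Let $X$ be a limit point of $\mathfrak H^{t,\alpha}$ as $t\to\infty$ in the critical or supercritical regime, and let $A<B<0$.*

*(a) For each $x<0$, almost surely $X_1(x)>X_2(x)>\cdots$.*

*(b) The random variables $X_1(x)+x^2/2$, $x\le0$, form a tight family.*

*(c) In the supercritical regime, given $(X_i(A))_{i\le2m}$ and $X_{2m+1}$, the top $2m$ curves on $[A,0]$ are $m$ independent pinned pairs, conditioned to avoid each other and $X_{2m+1}$.*

*(d) In the critical regime, given $(X_i(A))_{i\le k}$ and $X_{k+1}$, the top $k$ curves on $[A,0]$ are independent Brownian motions with drifts $(-1)^i\mu$, conditioned to avoid each other and $X_{k+1}$.*

*(e) In both regimes, given $(X_i(A),X_i(B))_{i\le k}$ and $X_{k+1}$, the top $k$ curves on $[A,B]$ are independent Brownian bridges, conditioned to avoid each other and $X_{k+1}$.*

Part (b) is slightly stronger than the statement in [DS25], which allows an error $\varepsilon|x|$.

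### 1.2. Proof ideas

#### 1.2.1. Construction of the line ensemble

The construction in [DS25] starts from a lattice ensemble. We start from a Whittaker diffusion with a half-space initial law. It satisfies Definition 1.2 exactly, so the criterion that proves Theorem 1.4 also proves existence.

For uniqueness, we shift the top $k$ curves. This expresses the Laplace functional of $\nu_k$ in terms of those curves alone, and so determines curve $k+1$.

#### 1.2.2. Tightness under KPZ scaling

Write $S_k=X_1+\dots+X_k$. Moving the top $k$ curves together changes only one interaction, namely $\nu_k$, and moving them upwards decreases it. This makes $S_k$ approximately concave, with curvature measured by $\nu_k$.

On large scales $X_1$ is a parabola, so $X_2$ must come close to it in every long interval. By induction, all the curves follow the same parabola. This bounds the slope of $S_k$ far to the left, and concavity carries the upper bound to the wall.

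At the wall the drifts add up to $0$ when $k$ is even and to $-a$ when $k$ is odd, which bounds the slopes from below. Only odd $k$ with $a\to\infty$ requires more work, and it is settled by a recursion over dyadic scales.

### 1.3. Related works

*Zero temperature.* The boundary phase transition was first proved for last passage percolation [BR01]. Half-space Airy line ensembles were constructed from Pfaffian formulas in [DY25, DSY26], and the half-space directed landscape was constructed in [DZ26].

*Positive temperature.* The fluctuations of $\mathcal H^\alpha(0,t)$ were found in [IMS22]. Half-space Gibbsian line ensembles were introduced in [BCD24], following the resampling method of [CH14, CH16]. To our knowledge, [DS25] contains the only earlier proof of the theorems above. It uses monotone couplings, a weak convergence theorem for pinned Gibbs measures, estimates from [CH16, Wu23a], and the characterization theorem of [Dim22].

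Several ideas below are borrowed.

- Extracting a parabola from the identity of [BW23] is due to [BCD24]. Lemma 3.1 and its derivation are from [DS25].
- The principle that curvature forces the next curve to be nearby, and the use of a Whittaker diffusion as a prelimit, appear in [CH16].
- The splitting of a pair into its sum and difference in Section 7 follows [DS25].
- Deforming a Gibbs measure by a deterministic shift is a classical device; see for example [Pfi81].

The closest precedent for Lemma 4.1 is the integration by parts formula of Dauvergne and Syed [DaS26], which they use to compute the mean contact measures of the full-space KPZ line ensemble. Wu [Wu24] obtained moduli of continuity for line ensembles by a different route, using log-concavity.

**Organization.** Sections 2 and 3 contain all the integrable input, and Section 4 studies shifts. Section 5 proves Theorems 1.3 and 1.4 from a tightness criterion, whose proof is given in Section 6. Section 7 proves Theorem 1.5.

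**Notation.** Intervals are compact and have positive length. We write $I\le J$ if $\max I\le\min J$. For $I=[x,y]$, the slope of $f$ on $I$ is
$$f[I]=f[x,y]=\frac{f(y)-f(x)}{y-x}.$$
Spaces of continuous functions carry the topology of locally uniform convergence. The constant $C$ may change from line to line.

## 2. The half-space log-gamma polymer and a finite line ensemble

Fix $t\ge1$ and $\alpha\in\mathbb R$. For large $N$, put $\theta=\frac12+\sqrt N$ and $n=\lfloor Nt/2\rfloor$. Let $w_{i,j}$, $1\le j\le i$, be independent inverse-gamma variables, with parameter $\theta+\alpha$ if $i=j$ and $2\theta$ otherwise.

Let $Z(p,q)$ be the sum, over up-right paths from $(1,1)$ to $(p,q)$ in $\{j\le i\}$, of the product of the weights on the path. Define $Z^{\rm hom}(p,q)$ in the same way on the whole quadrant, with all parameters equal to $2\theta$. Set
$$z_N=N^{(p+q)/2}Z,\qquad z_N^{\rm hom}=N^{(p+q)/2}Z^{\rm hom}.$$
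Let $\mathcal Z$ be the solution of the stochastic heat equation on $\mathbb R$ started from $\delta_0$. We use two known facts.

**(L1)** In the coordinates $(x,s)=((p-q)/\sqrt N,\,(p+q)/N)$, the fields $z_N$ and $z_N^{\rm hom}$ converge in law to $\mathcal Z_\alpha(-x,s)$ and $\mathcal Z(x,s)$ respectively, locally uniformly on $\{x>0,\ s>0\}$.

See [Wu20] and [BC23, Theorem 5.4] for the half-space, and [AKQ14] and [Wu23b, Proposition 5.10] for the full space. Both limits are recorded in this normalization in [DHT26, Theorem 2.1]. The polymer recursion passes from one parity of $p+q$ to the other.

**(L2)** For $n\le p+q\le2n$, both $\mathbf Ez_N(p,q)$ and $\mathbf Ez_N^{\rm hom}(p,q)$ are at most $Ce^{-(p-q)^2/(CN)}$.

Up to a bounded factor, these expectations are $\sqrt N$ times transition kernels of a simple random walk. In the half-space the walk is reflected, and each visit to $0$ has weight $1+O(N^{-1/2})$. The Gaussian bound for that kernel is [Wu20, Lemma 5.1].

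**Proposition 2.1.** *There are $(1,\alpha)$-ensembles $H^N$ with $n$ curves such that $H_1^N\to\mathcal H^\alpha(\cdot,t)$ in finite-dimensional distributions on $(-\infty,0)$.*

The construction combines two results on triangular arrays $Y=(Y_{k,i})_{1\le i\le k\le n}$. Write $y=(Y_{n,i})_{i\le n}$ for the last row, and set
$$\mathcal F(Y)=-\theta\sum_iy_i-\sum_{i\le k<n}\big(e^{Y_{k,i}-Y_{k+1,i}}+e^{Y_{k+1,i+1}-Y_{k,i}}\big),$$
$$b(y)=\exp\Big(\alpha\sum_i(-1)^iy_i-\tfrac12e^{-y_n}\Big).$$
The Whittaker function $\Psi(y)$ is the integral of $e^{\mathcal F}$ over arrays with last row $y$. It satisfies
$$\tfrac12\Delta\Psi=\Big(\sum_{i<n}e^{y_{i+1}-y_i}+\tfrac12n\theta^2\Big)\Psi.$$

**(W1)** [OSZ14, Section 5]. Apply geometric RSK to the symmetric $n\times n$ matrix with off-diagonal entries $w_{i,j}$ and diagonal entries $w_{i,i}/2$, and take logarithms. The resulting array has density proportional to $b(y)e^{\mathcal F(Y)}$. Moreover, $e^{Y_{k,1}}$ is the partition function of this matrix from $(1,1)$ to $(n,k)$. Folding paths along the diagonal shows that it equals $Z(n,k)/2$.

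**(W2)** [OC12, Proposition 8.2, after the reflection $Y_{k,i}\mapsto-Y_{k,k+1-i}$]. There is a non-explosive diffusion $Y(s)$ on arrays, driven by independent Brownian motions $W_k$, with
$$dY_{k,1}=dW_k+\big(e^{Y_{k-1,1}-Y_{k,1}}-\theta\big)\,ds,\qquad Y_{0,1}=-\infty,\tag{2.1}$$
and with the following property. If $Y(0)$, given its last row, has density proportional to $e^{\mathcal F}$, then the last row $y(s)$ is a diffusion with generator $\frac12\Delta+\nabla\log\Psi\cdot\nabla$.

*Proof of Proposition 2.1.* Start (W2) from the array in (W1), and put $H_i^N(x)=y_i(-x)+\log(2N^n)$.

**Step 1: the Gibbs property.** The vector $y(0)$ has density proportional to $b\Psi$. By Girsanov's theorem, the law of $y$ on $[0,|A|]$ has density proportional to
$$b(y(0))\,\exp\Big(-\int_0^{|A|}\sum_{i<n}e^{y_{i+1}-y_i}\,ds\Big)\,\Psi(y(|A|))$$
with respect to Wiener measure with a Lebesgue-distributed starting point. This reference measure is invariant under time reversal.

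Reverse time, and condition on $y(|A|)$ and on curves $k+1,\dots,n$. The factors that remain are the first $k$ interactions and $\exp(\alpha\sum_{i\le k}(-1)^iy_i(0))$. The latter is proportional to the Cameron–Martin density of the drifts $(-1)^i\alpha$. By the Markov property, conditioning also on $y$ after time $|A|$ changes nothing. Thus $H^N$ is a $(1,\alpha)$-ensemble.

**Step 2: the top curve.** Equations (2.1) are linear in the variables $e^{Y_{k,1}}$. Solving them gives, for $s>0$,
$$e^{H_1^N(-s)}=\sum_{\ell=0}^{n-1}p_\ell\,\Gamma_\ell\,z_N(n,n-\ell),\qquad p_\ell=e^{-s\sqrt N}\frac{(s\sqrt N)^\ell}{\ell!}.$$
Here $\Gamma_\ell$ is the average of $\exp(\int_0^sdW_{\pi(r)}(r)-s/2)$ over paths $\pi$ that climb from $n-\ell$ to $n$ by $\ell$ unit jumps at independent uniform times in $[0,s]$.

The variable $\Gamma_\ell$ has mean one and is independent of $z_N$. Its second moment is $\mathbf Ee^{O}$, where $O\le s$ is the time that two independent copies of $\pi$ spend together. For $0<r<s$, the two copies agree at time $r$ only if two independent $\mathrm{Binomial}(\ell,r/s)$ variables coincide. Hence $\mathbf EO\to0$, and $\Gamma_\ell\to1$ in $L^2$ as $\ell\to\infty$.

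The weights $p_\ell$ concentrate on $\ell=(s+o(1))\sqrt N$. By (L2), we may discard the other terms and replace $\Gamma_\ell$ by $1$, with an error that tends to zero in $L^1$. Now (L1) gives $e^{H_1^N(-s)}\to\mathcal Z_\alpha(-s,t)$, jointly for finitely many $s$. ∎

## 3. The parabolic trajectory via the full-space KPZ equation

Let $B$ be a Brownian motion independent of $\mathcal Z$, and set
$$Q_t(\beta)=\int_0^\infty e^{B(y)-\beta y}\mathcal Z(y,t)\,dy .$$
We use two results on the full-space equation.

**(K1)** The process $x\mapsto e^{x^2/2t}\mathcal Z(x,t)$ is stationary, and $t^{-1/3}(\log\mathcal Z(0,t)+t/24)$ converges in law as $t\to\infty$ [ACQ11]. By continuity and positivity of $\mathcal Z$, the latter family is tight for $t\ge1$.

**(K2)** The variable $t^{-1/3}(\log Q_t(0)+t/24)$, which is the scaled height at the origin for half-Brownian initial data, converges in law as $t\to\infty$ [CQ13], [BCF14, Corollary 1.15]. Since $\mathbf EQ_t(0)\le e^{t/8}$, its positive part is tight for $t\ge1$.

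**Lemma 3.1.** *For $x<0$,*
$$\int_{-\infty}^x\mathcal Z_\alpha(y,t)\,dy\overset d=2e^{-x^2/2t}\,Q_t(\alpha+|x|/t).$$

*Proof.* Let $j_0=\lceil|x|\sqrt N/2\rceil$. The identity of Barraquand and Wang [BW23, Theorem 1.4] states that
$$\sum_{j=j_0}^{n-1}Z(n+j,n-j)\overset d=Z^{\rm full}(n+j_0,n-j_0).$$
Here $Z^{\rm full}$ is defined like $Z^{\rm hom}$, except that the weights $\hat w_l$ at the sites $(1,l)$ have parameter $\theta+\alpha$.

Split each path on the right at its last site of the form $(1,l)$, and rotate the remaining rectangle by a half turn. After multiplying by $N^{n-1/2}$, we obtain
$$\frac1{\sqrt N}\sum_{j=j_0}^{n-1}z_N(n+j,n-j)\overset d=\frac1{\sqrt N}\sum_{l=1}^{n-j_0}\Big(\prod_{i\le l}\sqrt N\hat w_i\Big)z_N^{\rm hom}(n+j_0-1,\,n-j_0-l+1),$$
with $\hat w$ independent of $z_N^{\rm hom}$.

The variable $\log(\sqrt N\hat w_i)$ has mean $-\alpha N^{-1/2}+O(N^{-1})$ and variance $N^{-1/2}+O(N^{-1})$. By Donsker's theorem, the product at $l=y\sqrt N$ converges as a process to $e^{B(y)-\alpha y}$. Its mean is at most $e^{Cl/\sqrt N}$.

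Together with (L2), this shows that the terms with $j>R\sqrt N$ or $l>R\sqrt N$ are negligible in $L^1$ as $R\to\infty$, uniformly in $N$. By (L1), the two Riemann sums therefore converge, and
$$\frac12\int_{-\infty}^x\mathcal Z_\alpha(y,t)\,dy\overset d=\int_0^\infty e^{B(y)-\alpha y}\mathcal Z(|x|+y,t)\,dy .$$
The stationarity in (K1) finishes the proof. ∎

For the rest of this section let $\lambda=t^{1/3}$, and define
$$\Lambda(x)=\lambda^{-1}\log\int_{-\infty}^xe^{\lambda\mathfrak H_1^{t,\alpha}(y)}\,dy .$$

**Proposition 3.2.** *For all $\kappa$ and $\varepsilon>0$ there is $r$ such that, for $(t,\alpha)\in\mathcal P_\kappa$ and $x\le-\kappa$,*
$$\mathbf P\big(-r-|x|\lambda^{-2}\le\Lambda(x)+x^2/2\le r\big)\ge1-\varepsilon.\tag{3.1}$$
*Moreover, for every interval $I\subset(-\infty,0)$, uniformly over $\mathcal P_\kappa$,*
$$\inf_{u\in I}\big|M^{-2}\mathfrak H_1^{t,\alpha}(Mu)+u^2/2\big|\to0\quad\text{in probability as }M\to\infty.\tag{3.2}$$

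*Proof.* Put $\beta=\alpha+|x|/\lambda$, which lies in $[0,\kappa+|x|/\lambda]$. By Lemma 3.1,
$$\Lambda(x)+x^2/2\overset d=\lambda^{-1}\big(\log Q_t(\beta)+t/24+\log(2/\lambda^2)\big).$$
The upper bound in (3.1) follows from $Q_t(\beta)\le Q_t(0)$ and (K2).

For the lower bound, use
$$Q_t(\beta)\ge e^{-\beta+\min_{[0,1]}B}\int_0^1\mathcal Z(y,t)\,dy .$$
By (K1) and Markov's inequality, there is $r'$ such that, with probability at least $1-\varepsilon/4$, we have $\mathcal Z(y,t)\ge e^{-t/24-r'\lambda}$ on a subset of $[0,1]$ of measure at least $1/2$. This proves (3.1).

Next, suppose that $x<x'$ and $\Lambda(x)\le\Lambda(x')-1$. Then $[x,x']$ carries at least half of the integral that defines $\Lambda(x')$. By the mean value theorem,
$$\big|\mathfrak H_1^{t,\alpha}(y)-\Lambda(x')\big|\le1+|\log(x'-x)|\quad\text{for some }y\in(x,x').\tag{3.3}$$
If $I=[u,v]$, then (3.1) shows that this applies to $[x,x']=MI$ with probability tending to one. So the infimum in (3.2) is at most $(u^2-v^2)/2+o(1)$ in probability. Applying this to short subintervals of $I$ proves (3.2). ∎

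## 4. Shifts of Gibbsian line ensembles

Let $X$ be a $(\lambda,a)$-ensemble with more than $k$ curves. Put $S_0=0$ and $S_k=X_1+\dots+X_k$. Let $c_k$ be the sum of the first $k$ drifts, so that $c_k=0$ for even $k$ and $c_k=-a$ for odd $k$.

A *shift* is a continuous function $\psi$ on $\mathbb R_{\le0}$ that has finitely many linear pieces and vanishes near $-\infty$. Write $\|\psi'\|$ for the $L^2$ norm of its derivative, and define
$$T_k(\psi)=\int\psi'\,dS_k-c_k\psi(0),$$
$$D_k(\psi)=\exp\Big(-T_k(\psi)-\frac k2\|\psi'\|^2+\int(1-e^{-\lambda\psi})\,d\nu_k\Big).$$
The integral against $dS_k$ is a finite linear combination of increments.

**Lemma 4.1.** *Let $F\ge0$ be a measurable function of the top $k+1$ curves on a compact interval. Then*
$$\mathbf E\,F(X_1-\psi,\dots,X_k-\psi,X_{k+1})=\mathbf E\big[F(X_1,\dots,X_{k+1})\,D_k(\psi)\big].$$

*Proof.* Apply Definition 1.2 with $A$ to the left of that interval and of the support of $\psi$. Change variables by adding $\psi$ to each of the $k$ Brownian motions. The Cameron–Martin formula produces the factor $\exp(-T_k(\psi)-\frac k2\|\psi'\|^2)$. The measures $\nu_1,\dots,\nu_{k-1}$ are unchanged, and $\nu_k$ is multiplied by $e^{-\lambda\psi}$. ∎

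In particular $\mathbf ED_k(\psi)=1$, so $\mathbf P(\log D_k(\psi)>\rho)\le e^{-\rho}$. For a shift $\phi\ge0$, the events $\log D_k(\phi)\le\rho$ and $\log D_k(-\phi)\le\rho$ are, respectively,
$$T_k(\phi)\ge\int(1-e^{-\lambda\phi})\,d\nu_k-\frac k2\|\phi'\|^2-\rho,\tag{4.1}$$
$$T_k(\phi)\le\int(e^{\lambda\phi}-1)\,d\nu_k+\frac k2\|\phi'\|^2+\rho.\tag{4.2}$$
Each of them therefore has probability at least $1-e^{-\rho}$.

**Lemma 4.2** (Approximate concavity). *Let $W\subset\mathbb R_{\le0}$ be an interval of length $R$, and call the intervals obtained from it by repeated bisection dyadic. There is a random $K\ge0$ such that $R^{-1/6}K$ has a tail bound depending only on $k$, and the following hold for all intervals $I,J\subset W$.*

*(a) If $I\le J$, then $S_k[J]\le S_k[I]+K(|I|^{-2/3}+|J|^{-2/3})$.*

*(b) $S_k[J]\ge c_k-K|J|^{-2/3}$.*

*(c) If $I\le J$ are dyadic and $h=\min(|I|,|J|)$, then*
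$$S_k[J]\ge S_k[I]-Kh^{-2/3}-h^{-1/2}e^{\lambda\sqrt h}\,\nu_k([\min I,\max J]).$$

*Proof.* We use two families of shifts.

- For dyadic $I\le J$ and $h=\min(|I|,|J|)$, let $\phi$ rise linearly from $0$ to $\sqrt h$ on $I$, stay constant, and fall back to $0$ on $J$. Then $T_k(\phi)=\sqrt h\,(S_k[I]-S_k[J])$ and $\|\phi'\|^2\le2$.
- For dyadic $J$ and $h=|J|$, let $\phi$ rise linearly from $0$ to $\sqrt h$ on $J$ and then stay constant. Then $T_k(\phi)=\sqrt h\,(S_k[J]-c_k)$ and $\|\phi'\|^2=1$.

Let $K_0$ be the supremum of $(h/R)^{1/6}\log^+D_k(\pm\phi)$ over all these $\phi$ and both signs. At most $5\cdot4^l$ of the shifts have $h=2^{-l}R$. Hence
$$\mathbf P(K_0>r)\le\sum_{l\ge0}10\cdot4^l\exp(-r2^{l/6}),$$
which tends to zero as $r\to\infty$.

For every shift in the two families, (4.1) and (4.2) hold with $\rho=K_0(R/h)^{1/6}$. Divide by $\sqrt h$, and discard the nonnegative integral in (4.1). This gives (a)–(c) for dyadic intervals, with constant $(k+K_0)R^{1/6}$.

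A general interval $I$ is tiled by its maximal dyadic subintervals $I'$, of which there are at most two of each length. Hence $\sum|I'|^{1/3}\le10|I|^{1/3}$. By continuity, $S_k[I]=\sum(|I'|/|I|)\,S_k[I']$. Averaging the dyadic inequalities with these weights gives (a) and (b) with $K=10(k+K_0)R^{1/6}$. ∎

## 5. Construction and tightness of the HSKPZ line ensemble

The proof of the following criterion is postponed to Section 6.

**Proposition 5.1.** *Let $X^N$ be $(\lambda_N,a_N)$-ensembles whose number of curves is infinite or tends to infinity. Assume that $a_N\le\kappa\lambda_N$ for some fixed $\kappa\ge1$. Assume also that, for every interval $I\subset(-\infty,0)$ and $\varepsilon>0$,*
$$\lim_{M\to\infty}\limsup_{N\to\infty}\mathbf P\Big(\inf_{u\in I}\big|M^{-2}X_1^N(Mu)+u^2/2\big|\ge\varepsilon\Big)=0.\tag{5.1}$$
*Then $(X_k^N)_N$ is tight in $\mathcal C(\mathbb R_{\le0})$ for every $k$.*

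*Proof of Theorem 1.3.* **Step 1: existence.** Fix $(t,\alpha)$, which lies in some $\mathcal P_\kappa$. Rescale the ensembles $H^N$ of Proposition 2.1 as in (1.1).

For continuous curves, the event that the infimum in (5.1) is less than $\varepsilon$ is an increasing union of open finite-dimensional events. So (5.1) follows from (3.2), Proposition 2.1 and the portmanteau theorem. By Proposition 5.1, all the curves of $H^N$ converge jointly along a subsequence. The top curve of the limit has the law of $\mathcal H^\alpha(\cdot,t)$.

Let $F$ be a bounded continuous function of the top $k$ curves on $[A,0]$. Its conditional expectation in Definition 1.2 is a ratio of Brownian expectations with weights in $(0,1]$. By bounded convergence, this ratio is a continuous function of the starting values and of curve $k+1$. The Gibbs property therefore passes to the limit.

**Step 2: uniqueness.** We show that, in a $(1,\alpha)$-ensemble $X$, the law of the top $k$ curves determines the law of the top $k+1$.

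Fix $A<0$, a shift $\phi\ge0$ vanishing on $(-\infty,A]$, and a bounded measurable function $G\ge0$ of the top $k$ curves on $[A,0]$. Apply Lemma 4.1 with $\psi=-\phi$ and $F=G\exp(-T_k(\phi)+\frac k2\|\phi'\|^2)$. This gives
$$\mathbf E\Big[G\exp\Big(-\int(e^\phi-1)\,d\nu_k\Big)\Big]=\mathbf E\,F(X_1+\phi,\dots,X_k+\phi).$$
The right side involves only the top $k$ curves.

The functions $e^\phi-1$ are uniformly dense among the nonnegative continuous functions on $[A,0]$ that vanish at $A$. A Laplace functional determines the law of a random measure, so the joint law of $X_1,\dots,X_k$ and $\nu_k$ on $(A,0]$ is determined. Finally, $X_{k+1}=X_k+\log(d\nu_k/dx)$. Let $A\to-\infty$ and induct on $k$. ∎

*Proof of Theorems 1.1 and 1.4.* Let $(t_N,\alpha_N)$ be any sequence in $\mathcal P_\kappa$. The ensembles $\mathfrak H^{t_N,\alpha_N}$ have $a_N=\alpha_N\lambda_N\le\kappa\lambda_N$, and they satisfy (5.1) by (3.2). By Proposition 5.1 they have a weakly convergent subsequence. Prokhorov's theorem gives tightness of the whole family. ∎

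## 6. Proof of the tightness criterion

We drop the index $N$ from the notation.

### 6.1. All curves follow the parabola

In this subsection, limits are taken in probability as $N\to\infty$ and then $M\to\infty$. The phrase "with high probability" refers to the same order of limits. Put $f_k(u)=M^{-2}S_k(Mu)$.

**Lemma 6.1.** *For each $k$, $f_k(u)\to-ku^2/2$ locally uniformly on $(-\infty,0)$.*

*Proof.* Consider the weaker statement
$$\inf_{u\in I}|f_k(u)+ku^2/2|\to0\quad\text{for every interval }I\subset(-\infty,0).\tag{6.1}$$
For $k=1$ it is the hypothesis (5.1). The following two steps complete an induction on $k$.

**Step 1: (6.1) implies the lemma for the same $k$.** Fix an interval $E\subset(-\infty,0)$, and disjoint intervals $I_1\le I_2\le E\le I_3\le I_4$ in some $[-R,0)$.

With high probability, each $I_j$ contains a point where $|f_k|\le C$. So there is an interval on each side of $E$, of length bounded below, on which the slope of $f_k$ is bounded.

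Apply Lemma 4.2(a) with $W=[-RM,0]$. After rescaling, $f_k$ satisfies the same inequality with constant $KM^{-5/3}$, which tends to zero. Compare $[x,y]\subset E$ with the two intervals just found. With high probability,
$$|f_k(y)-f_k(x)|\le C|y-x|^{1/3}\quad\text{for all }x,y\in E.$$
Applying (6.1) to the pieces of a fine partition of $E$ now gives uniform convergence on $E$.

**Step 2: the lemma for $k-1$ and $k$ implies (6.1) for $k+1$.** Let $\phi$ be the symmetric tent of height one on $MI$. Then
$$\|\phi'\|^2=\frac4{M|I|},\qquad T_k(\phi)=M\big(k|I|/2+o(1)\big).$$
Take $\rho=\sqrt M$ in (4.1) and (4.2). With high probability,
$$\int(1-e^{-\lambda\phi})\,d\nu_k\le kM|I|,\qquad \int(e^{\lambda\phi}-1)\,d\nu_k\ge M|I|/4 .$$
Since $\lambda\ge1$, these inequalities rule out two possibilities.

- If $X_{k+1}-X_k>1+\log k$ throughout $MI$, the first integral exceeds $ek\int(1-e^{-\phi})\,dx=kM|I|$.
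- If $X_{k+1}-X_k<-4$ throughout $MI$, the second integral is at most $\lambda^2e^{-3\lambda}M|I|<M|I|/4$.

By continuity, $|X_{k+1}-X_k|\le4+\log k$ at some point of $MI$. Since
$$S_{k+1}=2S_k-S_{k-1}+(X_{k+1}-X_k),$$
this proves (6.1) for $k+1$. ∎

### 6.2. Regularity of the even sums

Fix $k\in\mathbb N$, $A<0$ and $\varepsilon>0$. We can choose a power of two $M\ge\max(4,|A|)$ and a constant $C_0$ with the following property. For all large $N$, with probability at least $1-\varepsilon$, we have for every $j\le k+1$
$$|S_j(-2M)|+|S_j(-M)|\le C_0,\qquad K_j\le C_0,\qquad \nu_j([-M,0])\le C_0\lambda.\tag{6.2}$$
Here $K_j$ is the constant of Lemma 4.2 for $S_j$ on $W=[-2M,0]$.

The first bound comes from Lemma 6.1 and the second from Lemma 4.2. For the third, apply (4.1) to the shift that rises from $0$ to $1$ on $[-2M,-M]$ and then stays constant. For this shift, $T_j(\phi)=S_j[-2M,-M]-c_j$, and $-c_j\le\kappa\lambda$.

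The rest of the argument is deterministic. We work on the event (6.2), and write $\lesssim$ for inequalities up to constants depending only on $M,C_0,\kappa$. We shall prove that
$$|S_k[J]|\lesssim|J|^{-2/3}\quad\text{for all }J\subset[-M,0].\tag{6.3}$$
This is a uniform Hölder bound with exponent $1/3$. Together with the bound on $S_k(-M)$ and the Arzelà–Ascoli theorem, it shows that each $S_k$ is tight. Since $X_k=S_k-S_{k-1}$, Proposition 5.1 follows.

Apply Lemma 4.2(a) with $I=[-2M,-M]$, and Lemma 4.2(b). For $j\le k+1$ and $J\subset[-M,0]$, they give
$$c_j-C_0|J|^{-2/3}\le S_j[J]\lesssim|J|^{-2/3}.\tag{6.4}$$
This proves (6.3) for even $k$.

If the $a_N$ are bounded above, (6.4) already gives tightness for odd $k$ as well. In particular, Theorem 1.3 and the critical case of Theorem 1.4 do not need the next subsection.

### 6.3. Regularity of the odd sums

Let $k$ be odd, and put
$$V=X_k-X_{k+1}=2S_k-S_{k-1}-S_{k+1}.$$
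The two even sums satisfy (6.3), so it suffices to prove (6.3) for $V$. Write $\sigma(h)=-V[-2h,-h]$ for the rate of descent of $V$ at distance $h$ from the wall.

For a constant $C_1\lesssim1$, for intervals $I\le J$ in $[-M,0]$, and for $h\in\{1,\frac12,\frac14,\dots\}$, we have
$$V[J]\le C_1|J|^{-2/3},\tag{6.5}$$
$$|V[J]|\le C_1|J|^{-2/3}\quad\text{if }|J|\le\lambda^{-3/2},\tag{6.6}$$
$$V[J]\le V[I]+C_1(|I|^{-2/3}+|J|^{-2/3}),\tag{6.7}$$
$$\sigma(h)\le\sigma(2h)+C_1h^{-2/3}+2h^{-1/2}e^{\lambda\sqrt h}\,\nu_k([-4h,-h]).\tag{6.8}$$
Indeed, (6.5) and (6.6) follow from (6.4) and $-c_k\le\kappa\lambda$. The other two inequalities are parts (a) and (c) of Lemma 4.2.

By the last bound in (6.2), some $x\in[-\lambda^{-3/2},0]$ satisfies $e^{-\lambda V(x)}\le C_0\lambda^{1/2}$. Using (6.6) and enlarging $C_1$, we get
$$V(0)\ge-C_1\lambda^{-1/2}.\tag{6.9}$$
Then (6.5), (6.9) and the bound on $V(-M)$ give $|V|\lesssim1$ on $[-M,0]$. In particular, $|\sigma(2)|\lesssim1$.

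We claim that, for $h\in\{1,\frac12,\frac14,\dots\}$ and a constant $C_2\lesssim1$,
$$\sigma(h)\le\sigma(2h)^++C_2h^{-2/3}.\tag{6.10}$$
For $h\le\lambda^{-3/2}$ this follows from (6.6). Otherwise $h^{1/3}>\lambda^{-1/2}$, and there are two cases.

*Small gap: $V(-h)\le(2C_1+2)h^{1/3}$.* Apply (6.7) with $I=[-2h,-h]$ and $J=[-h,0]$, and then (6.9):
$$\sigma(h)\le\frac{V(-h)-V(0)}h+2C_1h^{-2/3}\le(5C_1+2)h^{-2/3}.$$

*Large gap: $V(-h)>(2C_1+2)h^{1/3}$.* By (6.5), throughout $[-4h,-h]$ we have
$$V\ge2h^{1/3}\ge\sqrt h+\lambda^{-1/2}.$$
The last term of (6.8) is then at most $6\lambda^2e^{-\sqrt\lambda}\le30$, and (6.10) follows.

Iterating (6.10) and summing a geometric series gives $\sigma(h)\lesssim h^{-2/3}$. Equivalently, $V(-2h)-V(-h)\lesssim h^{1/3}$. Summing again over $h,h/2,h/4,\dots$ gives
$$V(-h)-V(0)\lesssim h^{1/3}\tag{6.11}$$
whenever $h\le2$ is a power of two. By (6.5) and $|V|\lesssim1$, the bound (6.11) extends to all $h\le M$.

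Finally, take $[x,y]\subset[-M,0]$ and put $h=y-x$.

- If $y\le-h$, compare $[x,y]$ with $[-h,0]$ in (6.7). This gives $V(x)-V(y)\le V(-h)-V(0)+2C_1h^{1/3}$.
- If $y>-h$, then $|x|<2h$, and (6.5) gives $V(x)-V(y)\le V(x)-V(0)+C_1h^{1/3}$.

In both cases (6.11) yields $V(x)-V(y)\lesssim h^{1/3}$. Together with (6.5), this proves (6.3) and Proposition 5.1. ∎

## 7. Subsequential limits of the HSKPZ line ensemble

Let $X^N=\mathfrak H^{t_N,\alpha_N}$ converge in law to $X$, with $\lambda=t_N^{1/3}\to\infty$. By Skorokhod's theorem, we may assume that the convergence is almost sure.

*Proof of Theorem 1.5(a).* By (6.2), the variables $\lambda^{-1}\nu_k([-M,0])$ are tight. They would diverge on the event that $X_{k+1}>X_k$ somewhere in $[-M,0]$. Hence $X_k\ge X_{k+1}$ everywhere.

Fix $x<0$, and let $V^N=X_k^N-X_{k+1}^N$. Let $\phi$ be a tent with $\phi(x)=1$ and $\phi(0)=0$. For $s\in[0,1]$, Lemma 4.1 with $\psi=s\phi$ gives
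$$\mathbf P\big(|V^N(x)-s|<\eta\big)\ge e^{-r-k\|\phi'\|^2/2}\,\mathbf P\big(|V^N(x)|<\eta,\ |T_k(\phi)|\le r\big).$$
The events on the left are disjoint for $s=0,2\eta,4\eta,\dots$. Summing over these values of $s$ in $[0,1]$, we obtain
$$\mathbf P(|V^N(x)|<\eta)\le2\eta\,e^{r+k\|\phi'\|^2/2}+\mathbf P(|T_k(\phi)|>r).$$
The variables $T_k(\phi)$ are tight. Letting $N\to\infty$, then $\eta\to0$, and then $r\to\infty$ shows that $X_k(x)\ne X_{k+1}(x)$ almost surely. ∎

*Proof of (b).* Only large $|x|$ needs an argument. The quantity $\Lambda(x)$ is at least
$$\lambda^{-1}\log\int_{x-1}^xe^{\lambda X_1^N(y)}\,dy,$$
which converges to $\max_{[x-1,x]}X_1$. So (3.1) gives the upper bound.

For the lower bound, take $r$ from Proposition 3.2, $|x|\ge2r+\kappa+5$, and $N$ large. With probability at least $1-3\varepsilon$, we have $|\Lambda(z)+z^2/2|\le r+1$ at each of $z=x-1,x,x+1$. Then (3.3) gives a point in $(x-1,x)$ and a point in $(x,x+1)$ at which $X_1^N\ge-x^2/2-r-2$.

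Apply Lemma 4.2(a), with $W=[x-1,x+1]$, to the two intervals joining these points to $x$. It gives
$$X_1^N(x)\ge-x^2/2-r-2-2K.$$
The tail bound on $K$ does not depend on $x$ or $N$, so (b) follows. ∎

*Proof of (d) and (e).* Suppose that $g_N\to g$ uniformly on an interval. Then $\exp(-\lambda^2\int e^{-\lambda g_N})$ tends to $1$ if $\min g>0$, and to $0$ if $\min g<0$.

For independent Brownian motions or bridges with strictly ordered boundary values above a continuous floor, touching without crossing has probability zero, and avoidance has positive probability. These are standard facts; see [CH14, Section 2]. By (a), the limiting boundary values are strictly ordered.

In the critical regime we have $a_N=\mu$. Bounded convergence therefore shows that the conditional laws in Definition 1.2 converge almost surely to those in (d). Testing against bounded continuous functions of the conditioned data proves (d).

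For (e), first condition the prelimit also on the values at $B$. This turns the Brownian motions into bridges and removes the drifts. The same argument then applies in both regimes. ∎

*Proof of (c).* **Step 1: pinning.** Let $k$ be odd, and let $\phi$ rise from $0$ to $\eta$ on $[-2\eta,-\eta]$ and then stay constant. By (4.2), with probability at least $1-e^{-\rho}$,
$$\eta\big(S_k[-2\eta,-\eta]+a_N\big)\le e^{\lambda\eta}\,\nu_k([-2\eta,0])+k\eta/2+\rho.$$
The left side tends to infinity in probability, because $a_N=\alpha\lambda\to\infty$.

On the event that $X_k^N-X_{k+1}^N>2\eta$ throughout $[-2\eta,0]$, the first term on the right tends to zero. So the probability of this event tends to zero. Letting $\eta\to0$, and using $X_k\ge X_{k+1}$, gives $X_k(0)=X_{k+1}(0)$.

**Step 2: the conditional law.** For $i\le m$, put
$$U_i=(X_{2i-1}+X_{2i})/2,\qquad V_i=X_{2i-1}-X_{2i}.$$
Under the Brownian reference measure in Definition 1.2, these $2m$ processes are independent, and the $U_i$ have no drift.

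Fix $0<\eta<|A|$. In the prelimit, condition on the values at $A$, on curve $2m+1$, and on all the $V_i$ on $[-\eta,0]$. Under the reference measure, the $V_i$ on $[A,-\eta]$ become Brownian bridges, so the drift $a_N$ disappears. The factors involving $\nu_{2i-1}([-\eta,0])$ are now fixed, and they cancel.

By (a), the argument for (d) applies. It shows that, under the same conditioning, the limit $X$ has the following law:

- the $U_i$ are independent Brownian motions of variance $1/2$;
- the $V_i$ on $[A,-\eta]$ are independent positive Brownian bridges of variance $2$, ending at $V_i(-\eta)$;
- these processes are conditioned on the event $\mathsf E$ that $X_{2i}>X_{2i+1}$ on $[A,0]$ for all $i\le m$.

Now let $\eta\to0$. By Step 1, $\sup_{[-\eta,0]}|V_i|\to0$. Bessel bridges depend continuously on their endpoints and length, so the law before conditioning on $\mathsf E$ converges to that of $m$ independent pinned pairs.

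Under this limiting law, $\mathsf E$ has positive probability and a null boundary. To see this, condition on the $V_i$ and apply the Brownian facts above to the $U_i$. Hence the laws conditioned on $\mathsf E$ converge almost surely to the law in (c), which depends only on the values at $A$ and on $X_{2m+1}$. Bounded convergence completes the proof. ∎
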